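\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Logarithmic Gap in Initial-State Precision:\\ Sharp Laws for Tori, Strange Nonchaotic Attractors and Chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must a strange nonchaotic attractor (SNA) be harder to predict than a torus, and by how much? Let $B_N$ be the number of bits of the initial forcing phase needed to predict an orbit for $N$ steps. Kim recently observed bounded, logarithmic-like and linear-like growth of $B_N$ in simulations of the forced logistic map. We prove an asymptotic hierarchy for all $C^2$ quasiperiodically forced maps of an interval or a circle. Its main part is a gap theorem. For golden-mean forcing, or any frequency of bounded type, an ergodic measure with negative fiber exponent either lies on a torus, where $B_N$ is bounded, or satisfies $\log_2N-O(1)\le B_N=o(N)$ almost everywhere. Both bounds are optimal.

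We then determine the cost for the two classical families of SNAs, pinched maps and Harper-type maps. Typical orbits need $\log_2N+O(\log\log N)$ bits. The worst case over the attractor is linear in $N$, and we compute its rate. For the model of Grebogi, Ott, Pelikan and Yorke we prove that the phase-sensitivity exponent, measured as about $0.97$ by Pikovsky and Feudel, equals $1$ throughout the SNA regime.
\end{abstract}

\section{Introduction}

The predictability of an orbit can be measured by the initial resolution needed to follow it up to a given horizon. Kim \cite{Kim} formulated this as a resource $B_N$, counted in bits, and computed it for the forced logistic map
\begin{equation}
x_{n+1}=\alpha[1+\epsilon_{\rm d}\cos(2\pi\phi_n)]x_n(1-x_n),\qquad \phi_{n+1}=\phi_n+\omega \pmod 1,
\label{eq:logistic}
\end{equation}
with an uncertain initial phase. At three parameter values, representing a torus, an SNA and chaos, the growth was bounded, logarithmic-like and linear-like. These labels are finite-window observations. The middle one is explained in \cite{Kim} by supposing that the worst-case phase gain grows like a power of $N$.

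The rigorous results known to us give no growth law for this cost on an SNA. Pikovsky and Feudel \cite{PF} introduced phase sensitivity and found numerically a growth $N^\mu$, $\mu\approx0.97$, for the model of Grebogi, Ott, Pelikan and Yorke (GOPY) \cite{GOPY}. The closest theorem is due to Glendinning, J\"ager and Keller \cite{GJK}. Building on Glasner and Weiss \cite{GW}, they proved that large classes of SNAs have sensitive dependence, without a rate. For strongly expanding pinched maps, the dimensions of the attractor are known \cite{GJ}, and the probability of a positive finite-time exponent decays exponentially \cite{RFJ}.

Here we prove the laws in Table~\ref{tab}. The lower bound for SNAs needs no monotonicity, pinching or large parameter, so it covers every SNA of Eq.~\eqref{eq:logistic}. The logarithmic class turns out to be a property of \emph{typical} initial states. In both classical families the \emph{worst} initial state on the SNA has a linear cost, as in chaos.

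\begin{table}[htbp]
\centering
\caption{Precision cost at a fixed small tolerance, for a frequency of bounded type. With phase-only uncertainty the last row needs the nondegeneracy condition of Theorem~\ref{thm:main}(c).}
\label{tab}
\begin{tabular}{lll}
\toprule
Regime & Typical state & Worst state on the attractor\\
\midrule
Any torus & $O(1)$ & $O(1)$\\
Any SNA & between $\log_2N-O(1)$ and $o(N)$ & at least $\log_2N-O(1)$\\
Pinched SNA (Section~\ref{sec:pinched}) & $\log_2N+O(\log\log N)$ & $r^{-1}N\log_2\sigma+O(\log^2N)$\\
Harper-type SNA (Section~\ref{sec:harper}) & $\log_2N+O(\log\log N)$ & $2LN/\ln2+o(N)$\\
Chaos, exponent $\Lambda>0$ & $\Lambda N/\ln2+o(N)$ & at least $\Lambda N/\ln 2-o(N)$\\
\bottomrule
\end{tabular}
\end{table}

We first define the typical and worst-case resources. Pinched maps then provide a solvable SNA calibration. The general hierarchy follows, and after it the Harper-type maps and the question of what a sampled maximum measures. The Appendices contain an arithmetic lemma and the example showing that $o(N)$ is optimal. No numerical computation is used.

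\section{Typical and worst-case precision resources}

Let $Y$ be a compact interval or a circle, let $\T=\R/\Z$, and give $X=Y\times\T$ the maximum metric. Consider
\begin{equation}
F(x,\phi)=(f(x,\phi),\phi+\omega),
\end{equation}
with $\omega$ irrational. Outside Section~\ref{sec:pinched}, $f$ is $C^2$, and $C_f\ge1$ bounds its first and second partial derivatives. The orbit of $z$ is $z_n=(x_n,\phi_n)$. Write $x_n(s)$ for the fiber orbit of $(x_0,\phi_0+s)$.

We use the phase-only sensor and nominal-trajectory error of \cite{Kim}, but keep the dependence on the initial state:
\begin{equation}
R_N(z,\delta)=\max_{|s|\le\delta}\,\max_{0\le n\le N}|x_n(s)-x_n|,\qquad
B_N(z,\eta)=-\log_2\sup\{\delta\le\tfrac12:R_N(z,\delta)\le\eta\}.
\end{equation}
The worst case over a set $K$ is $B_N^K(\eta)=\sup_{z\in K}B_N(z,\eta)$. If $x_0$ is also uncertain by $\delta$, the same definition gives the full-state resource $\widehat B_N\ge B_N$. We also need the derivatives
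\begin{equation}
D_n=\frac{\partial x_n}{\partial x_0},\qquad q_n=\frac{\partial x_n}{\partial\phi_0},\qquad \gamma_N(z)=\max_{0\le n\le N}|q_n|.
\end{equation}
The Pikovsky--Feudel function $\Gamma_N$ is the minimum of $\gamma_N$ over a finite sample of initial states.

Let $\nu$ be an ergodic invariant probability measure, with support $K$ and fiber exponent $\Lambda=\int\ln|f_x|\,d\nu\in[-\infty,\infty)$. Note that $F(K)=K$. We say that $K$ is a \emph{union of curves} if its projection to $\T$ is a finite covering map. The measure is
\begin{itemize}[nosep]
\item a \emph{torus} if $\Lambda<0$ and $K$ is a union of curves;
\item an \emph{SNA} if $\Lambda<0$ and $K$ is not a union of curves;
\item \emph{chaotic} if $\Lambda>0$.
\end{itemize}
This extends the definition for invariant graphs in \cite{GJK} to attractors with several branches.

Let $Q_k$ be the continued-fraction denominators of $\omega$, and $\|t\|$ the distance from $t$ to $\Z$. Then $\|Q_k\omega\|<1/Q_{k+1}$, and the points $Q_k\omega$ approach $0\in\T$ from alternating sides. Any $Q_k$ consecutive phases are $2/Q_k$-dense. The frequency has \emph{bounded type} if, for some $\kappa>0$,
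\begin{equation}
\|n\omega\|\ge\kappa/n\qquad(n\ge1).
\label{eq:bt}
\end{equation}
The golden mean is an example. In this case $Q_{k+1}\le Q_k/\kappa$, so any $N$ consecutive phases are $O(1/N)$-dense. Below, $c$ and $C$ are positive constants that do not depend on the horizon and may change from line to line.

\section{Solvable calibration: pinched attractors}
\label{sec:pinched}

In this section the phase is called $\theta$, the frequency has bounded type, and
\begin{equation}
x_{n+1}=g(\theta_n)h(x_n),\qquad g(\theta)=\sigma|2\sin\pi\theta|^r,\qquad \sigma>1,\quad r\ge1.
\label{eq:pinched}
\end{equation}
The function $h$ on $[0,\infty)$ is $C^2$, bounded, increasing and strictly concave, with $h(0)=0$ and $h'(0)=1$. We take $Y=[0,b]$ with $b=\sup g\,\sup h$.

Keller \cite{Keller} proved the following for such $h$ and any continuous $g\ge0$ with $\int\ln g>0$. The fiber coordinate of $F^n(b,\theta-n\omega)$ decreases to an invariant graph $\varphi(\theta)$. This graph is positive almost everywhere, has a negative fiber exponent, and attracts every $x_0>0$ for almost every phase. If $g$ has a zero, then $\varphi$ is discontinuous almost everywhere.

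In Eq.~\eqref{eq:pinched} we have $\int\ln g=\ln\sigma$, so $\sigma>1$ is the whole SNA regime. Let $\nu$ be Lebesgue measure lifted to the graph, and $K$ its support. Define the closest approach to the pinched phase by
\[
\Delta_{k,n}=\min_{k\le j<n}\|\theta_j\|,\qquad \Delta_N=\Delta_{0,N}.
\]

\begin{theorem}[Pinched resource laws]
\label{thm:pinched}
There is $\eta_1>0$ such that the following hold for $0<\eta\le\eta_1$.
\begin{enumerate}[label=(\alph*)]
\item For $\nu$-almost every $z$ and all large $N$,
\begin{equation}
\log_2\frac1{\Delta_{\lfloor N/2\rfloor}}\le B_N(z,\eta)\le\log_2\frac1{\eta\Delta_N}+C.
\label{eq:pointwise}
\end{equation}
The upper bound holds for all $z$ and $N\ge1$, with $C$ independent of $z$ and $\eta$. Almost surely, $B_N\ge\log_2N-O(1)$ and
\begin{equation}
\limsup_{N\to\infty}\frac{B_N(z,\eta)-\log_2N}{\log_2\ln N}=1.
\label{eq:loglog}
\end{equation}
\item For $\nu$-almost every $z$, $\ln\gamma_N(z)=\ln N+O(\ln\ln N)$. The same therefore holds for $\Gamma_N$ over any fixed sample of typical states, and the phase-sensitivity exponent is $1$.
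\item The worst case over the attractor is
\begin{equation}
\boxed{B_N^K(\eta)=\frac{\log_2\sigma}{r}\,N+O(\ln^2N).}
\end{equation}
\end{enumerate}
\end{theorem}

The arithmetic input is the next lemma. Estimates of this kind are familiar from work on cotangent sums and sine products, for example \cite{SU,VM}. Appendix~\ref{app:arith} proves the form that we need.

\begin{lemma}
\label{lem:arith}
Assume Eq.~\eqref{eq:bt}. The following bounds hold with $C$ depending only on $\omega$.
\begin{enumerate}[label=(\roman*)]
\item Let $v$ be odd on $\T$ and $C^1$ away from $0$, with $|v|\le\|\theta\|^{-1}$ and $|v'|\le\|\theta\|^{-2}$. Then $|\sum_{j=0}^{n-1}v(\theta_j)|\le Cn+\max_{0\le j<n}|v(\theta_j)|$.
\item The product $P_n=\prod_{j=0}^{n-1}|2\sin\pi\theta_j|$ satisfies $\Delta_ne^{-C\ln^2(2n)}\le P_n\le(2n)^C$ and $P_{Q_k}\le C$.
\end{enumerate}
\end{lemma}

\subsection{Recovery after a close approach}

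Put $\Pi_{k,n}=\prod_{j=k}^{n-1}g(\theta_j)$. Lemma~\ref{lem:arith}(ii) gives
\begin{equation}
\Pi_{k,n}\ge c\,\sigma^{(n-k)/2}\Delta_{k,n}^r.
\label{eq:Pi}
\end{equation}
On $(0,b]$ we have $1/h(x)\le1/x+C$. Iteration yields
\begin{equation}
\frac1{x_n}\le\frac1{x_k\Pi_{k,n}}+C\sum_{j=k}^{n-1}\frac1{\Pi_{j,n}}
\le\frac1{x_k\Pi_{k,n}}+\frac C{\Delta_{k,n}^r}.
\label{eq:inverse}
\end{equation}
Choose $\eta_1\le1$ with $h(x)\ge\sigma^{-1/4}x$ on $[0,\eta_1]$, and set $T=\lceil24r\ln N/\ln\sigma\rceil$. For large $N$,
\begin{equation}
x_k\ge N^{-3r}\ \text{ and }\ \Delta_{k,k+T}\ge N^{-2}
\quad\Longrightarrow\quad \max_{k\le j\le k+T}x_j>\eta_1.
\label{eq:recovery}
\end{equation}
Otherwise Eq.~\eqref{eq:Pi} would give $\eta_1\ge x_{k+T}\ge x_k\sigma^{-T/4}\Pi_{k,k+T}\ge cN^r$.

\subsection{Typical states}

\begin{proof}[Proof of Theorem~\ref{thm:pinched}(a)]
For the upper bound we may assume $x_0>0$ and $\Delta_N>0$. The logarithmic derivative $p_n=q_n/x_n$ starts at $p_0=0$ and obeys
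\begin{equation}
p_{n+1}=\xi(x_n)p_n+v_n,\qquad \xi(x)=\frac{xh'(x)}{h(x)},\qquad v_n=\pi r\cot\pi\theta_n.
\label{eq:p}
\end{equation}
Concavity gives $0\le\xi\le1$. Thus $p_n=\sum_{k<n}w_kv_k$, where the weights $w_k=\prod_{j=k+1}^{n-1}\xi(x_j)$ increase to $w_{n-1}=1$. By summation by parts, $p_n$ is a convex combination of the sums $\sum_{k=i}^{n-1}v_k$. Lemma~\ref{lem:arith}(i) and $\Delta_N\le C/N$ now give
\begin{equation}
\gamma_N\le C/\Delta_N.
\label{eq:gammaup}
\end{equation}
A phase shift of size at most $\Delta_N/2$ reduces $\Delta_N$ by at most half. Hence $R_N(z,\delta)\le2C\delta/\Delta_N$ for $\delta\le\Delta_N/2$. This proves the upper bound.

By Borel--Cantelli, for every $\eps>0$ and almost every phase,
\begin{equation}
\Delta_N\ge N^{-1}(\ln N)^{-1-\eps}\ge N^{-2}\qquad\text{for large }N.
\label{eq:BC}
\end{equation}
Equations \eqref{eq:Pi} and \eqref{eq:inverse} then give $x_n\ge cx_0N^{-2r}\ge N^{-3r}$ for all $n\le N$. So Eq.~\eqref{eq:recovery} applies to every window of length $T$ in $[0,N]$.

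Choose $k<\lfloor N/2\rfloor$ with $\|\theta_k\|=\Delta_{\lfloor N/2\rfloor}\le C/N$. A shift $s$ of this size moves $\theta_k$ to $0$, and then $x_j(s)=0$ for all $j>k$. The nominal orbit exceeds $\eta_1$ at some $j\in(k,N]$. This proves the lower bound.

Kurzweil's theorem \cite{Kurzweil} states that, for bounded type and any decreasing sequence $t_n>0$ with $\sum t_n=\infty$, almost every phase has $\|\theta_n\|<t_n$ infinitely often. Take $t_n=1/(n\ln n)$. Together with Eqs.~\eqref{eq:pointwise} and \eqref{eq:BC}, this gives Eq.~\eqref{eq:loglog}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinched}(b)]
The upper bound follows from Eqs.~\eqref{eq:gammaup} and \eqref{eq:BC}. For the lower bound keep the same $k$. Since $\Delta_{k+1}\le C/N$, Eq.~\eqref{eq:BC} gives $k\ge T$ for large $N$. By Eq.~\eqref{eq:bt},
\[
\|\theta_j\|\ge c/T\quad\text{and}\quad |v_j|\le CT\qquad\text{for }0<|j-k|\le T+1.
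\]
Also $x_{k-T}\Pi_{k-T,k}\ge1$, so Eq.~\eqref{eq:inverse} gives $x_k\ge cT^{-r}$.

Since $|v_k|\ge cN$, Eq.~\eqref{eq:p} shows that $|p_k|$ or $|p_{k+1}|$ is at least $cN/2$. In the first case $|q_k|\ge cNT^{-r}$. In the second case let $n>k$ be the first time with $x_n>1/T$. By Eq.~\eqref{eq:recovery}, $n\le k+1+T$. Since $\xi(x)\ge h'(x)\ge1-Cx$,
\[
|p_n|\ge(1-C/T)^T|p_{k+1}|-CT^2\ge cN,
\]
and so $|q_n|\ge cN/T$. In both cases $\gamma_N\ge cN/(\ln N)^r$.
\end{proof}

\subsection{The worst state}

The costly states lie next to the pinched phase and follow the repelling line $x=0$. The same orbits produce the positive finite-time exponents in \cite{RFJ}.

\begin{proof}[Proof of Theorem~\ref{thm:pinched}(c)]
Put $u=x^{1/r}$. The map $u\mapsto h(u^r)^{1/r}$ has derivative $\xi(x)(h(x)/x)^{1/r}\in[0,1]$, and $g^{1/r}$ is Lipschitz. Therefore
\begin{equation}
|u_{n+1}(s)-u_{n+1}|\le g(\theta_n)^{1/r}|u_n(s)-u_n|+C|s|.
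\label{eq:u}
\end{equation}
By Lemma~\ref{lem:arith}(ii), $R_N(z,\delta)\le\delta\,\sigma^{N/r}(2N)^C$ for every $z$. This is the upper bound.

Next we show that $K$ contains a point $(x_*,0)$ with $x_*>0$. Suppose that $\|\theta_0-j\omega\|\ge\kappa/(2j^3)$ for all $j\ge1$. The definition of $\varphi$ and Eqs.~\eqref{eq:Pi}--\eqref{eq:inverse} give
\[
\frac1{\varphi(\theta_0)}\le C\sum_{k\ge1}\frac1{\Pi_{-k,0}}\le C\sum_{k\ge1}\sigma^{-k/2}k^{3r}=:\frac1{c_*}.
\]
For $|\theta_0|\le t$, the condition holds automatically when $j\le\kappa/(2t)$. The remaining $j$ exclude a set of measure $O(t^2)$. Hence $\nu\{|\theta|\le t,\ x\ge c_*\}>0$ for all small $t$, and compactness gives the point.

The nominal orbit of $(x_*,0)$ is $0$ from time $1$ on. Shift its phase by $s=\sigma^{-N/r}e^{C_1\ln^2N}$. For large $N$ the shifted orbit has $x_1(s)\ge cs^r$ and $\Delta_{1,N}\ge\kappa/(2N)$. If $C_1$ is large enough, Lemma~\ref{lem:arith}(ii) gives $x_1(s)\Pi_{1,N-T}\ge1$. Then $x_{N-T}(s)\ge cN^{-r}$ by Eq.~\eqref{eq:inverse}. By Eq.~\eqref{eq:recovery}, the shifted orbit exceeds $\eta_1$ at some time in $[N-T,N]$. Thus $B_N^K\ge\log_2(1/s)$.
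\end{proof}

\subsection{The GOPY and logistic maps}

The GOPY model is $x_{n+1}=2\sigma\cos(2\pi\phi_n)\tanh x_n$. Its modulus $|x_n|$ obeys Eq.~\eqref{eq:pinched} with $r=1$, $h=\tanh$, phase $\theta=2\phi-\frac12$ and frequency $2\omega$. The lower bounds pass to the signed model because $|x-x'|\ge\bigl||x|-|x'|\bigr|$. The upper bounds pass as well, because shifts of $\theta$ smaller than $\Delta_N$ change no sign, and Eq.~\eqref{eq:u} holds with the signed $x$ in place of $u$. Theorem~\ref{thm:pinched} therefore holds for the GOPY model at every $\sigma>1$.

The calibration also applies within the logistic family. For pinched unimodal maps and their reduction to the monotone case, see Alsed\`a and Misiurewicz \cite{AM}.

\begin{corollary}
\label{cor:logistic}
For each $\omega$ of bounded type there is $\alpha_1>2$ with the following property. If $\epsilon_{\rm d}=1$ and $2<\alpha<\alpha_1$, then Eq.~\eqref{eq:logistic} has an SNA on which Theorem~\ref{thm:pinched} holds with $r=2$ and $\sigma=\alpha/2$.
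\end{corollary}

\begin{proof}
With $\theta=\phi-\frac12$, the forcing factor is $\frac\alpha2|2\sin\pi\theta|^2$. Let $h(x)=x(1-x)$ for $x\le\frac14$, and $h(x)=\frac5{16}-\frac18e^{1-4x}$ for $x\ge\frac14$. This $h$ is admissible, and $1/h(x)\ge1/x+\frac45$. Indeed, $1/h-1/x=1/(1-x)$ on the first interval, while $h/x\le\frac34$ and $h\le\frac5{16}$ on the second.

Since $P_{Q_k}\le C$, every orbit of Eq.~\eqref{eq:pinched} with $x_n>0$ satisfies
\[
\frac1{x_n}\ge\frac45\sum_{j=0}^{n-1}\frac1{\Pi_{j,n}}\ge c\sum_{k\ge1:\,Q_k\le n}\sigma^{-Q_k},
\]
where $c$ does not depend on $\sigma$. Choose $n_0$ so that the last sum has at least $16/c$ terms, and then $\alpha_1>2$ with $(\alpha_1/2)^{n_0}\le2$. All orbits now have $x_n\le\frac18$ for $n\ge n_0$, so $K\subset\{x\le\frac18\}$. By continuity over the first $n_0$ steps, orbits starting in a small neighborhood of $K$ never leave $\{x\le\frac14\}$. There the map equals Eq.~\eqref{eq:logistic}.
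\end{proof}

At these parameters the logistic map does not preserve all of $[0,1]$. The corollary concerns the attractor and nearby orbits.

\section{Main result: the general precision hierarchy}

\begin{theorem}[Precision hierarchy]
\label{thm:main}
Let $f$ be $C^2$, let $\omega$ be irrational, and let $\nu$ be ergodic with $\Lambda\ne0$. There is $\eta_0>0$ such that the following hold for $0<\eta\le\eta_0$ and $\nu$-almost every $z$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Torus.} $\widehat B_N(z,\eta)\le\log_2(1/\eta)+C$ for all $N$. This bound is uniform over $z\in K$.
\item \textbf{SNA.} There is an integer $J$, depending only on $F$ and $\nu$, such that for all large $k$,
\begin{equation}
B_N(z,\eta)\ge\log_2(Q_k/J)\qquad\text{whenever }N\ge JQ_k.
\label{eq:gapgeneral}
\end{equation}
Also $\widehat B_N=o(N)$. In particular, for bounded type and all large $N$,
\begin{equation}
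\boxed{\log_2N-\log_2(J^2/\kappa)\le B_N(z,\eta)\le\widehat B_N(z,\eta)=o(N).}
\label{eq:gap}
\end{equation}
If $H=\sup_{n\ge0}|D_n|$ satisfies $\int H^p\,d\nu<\infty$ for some $p>0$, then
\[
\widehat B_N(z,\eta)\le(2+2/p)\log_2N+O(1).
\]
\item \textbf{Chaos.} $\widehat B_N(z,\eta)=\Lambda N/\ln2+o(N)$. The same holds for $B_N$ provided that
\[
S(z):=\lim_{n\to\infty}\frac{q_n}{D_n}=\sum_{k\ge0}\frac{f_\phi(z_k)}{D_{k+1}}\ne0.
\]
Moreover, $\nu\{S\ne0\}\ge\frac12\nu\{f_\phi\ne0\}$.
\end{enumerate}
\end{theorem}

The central statement is Eq.~\eqref{eq:gapgeneral}. Part (a), the linear rate and the upper bounds use standard ideas of uniform and nonuniform hyperbolicity. Corollary~\ref{cor:logistic} shows that the coefficient $1$ in Eq.~\eqref{eq:gap} cannot be raised, even within the logistic family. Appendix~\ref{app:flex} shows that $o(N)$ cannot be replaced by any fixed sublinear function, even for $C^\infty$ maps.

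For $\eps>0$ put $a(z)=|f_x(z)|+\eps$. Then $\int\ln a\,d\nu$ decreases to $\Lambda$ as $\eps\to0$. For each $\eps$ there is a small $\rho>0$ such that
\begin{equation}
|f_x(z')|\le a(z)\qquad\text{whenever }\operatorname{dist}(z,z')\le\rho.
\label{eq:a}
\end{equation}

\subsection{Uniform contraction and tori}

The following lemma is essentially due to Sturman and Stark \cite{SS}. We give a proof that allows noninvertible maps.

\begin{lemma}
\label{lem:torus}
If $\Lambda<0$, the following are equivalent: (i) $K$ is a union of curves; (ii) $\nu$ is the only invariant probability measure on $K$; (iii) $\sup_K|D_n|$ decays exponentially. They imply the bound in Theorem~\ref{thm:main}(a).
\end{lemma}

\begin{proof}
Assume (i). Since $F(K)=K$ and $\nu$ is ergodic with support $K$, the map is a bijection of $K$ that permutes the closed curves cyclically. Its return map to each curve is an irrational rotation in the lifted phase. This gives (ii).

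Under (ii), the Birkhoff averages of the continuous function $\ln a$ converge uniformly on $K$. Their limit is negative for small $\eps$, which gives (iii).

Assume (iii). Choose $m$ and $\rho'>0$ with $|D_m|\le\frac12$ within distance $\rho'$ of $K$. Let $d_n$ be the fiber distance between an orbit in $K$ and an orbit with phase offset $s$. Then
\[
d_{n+m}\le\tfrac12d_n+C|s|\qquad\text{whenever }d_n\le\rho'.
\]
For a small initial uncertainty $\delta$ this gives $d_n\le C\delta$ for all $n$, which is Theorem~\ref{thm:main}(a).

With $s=0$, it also shows that points of a fiber $K_\phi$ at distance at most $\rho'$ approach each other at a uniform rate. Each fiber is covered by a fixed number of sets of diameter $\rho'$, and $K_\phi$ is the image of $K_{\phi-n\omega}$ for every $n$. Hence the cardinality of $K_\phi$ is bounded.

Let $K_\phi$ have the maximal cardinality $p$. For large $n$, preimages of its points in $K_{\phi-n\omega}$ are pairwise at least $\rho'$ apart. The phases $\phi-n\omega$ are dense and $K$ is compact. So every fiber consists of exactly $p$ points, pairwise at least $\rho'$ apart. Since $K$ is closed, these points vary continuously with the phase. This is (i).
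\end{proof}

\subsection{Why strangeness costs at least a logarithm}

Suppose that a phase window much wider than $1/N$ stays predictable for $N$ steps. We show that two earlier copies of the window cover a later one. This closes the orbit segment into a uniformly contracting trapping region. The use of returns to a set of good contraction follows the idea of Katok's closing lemma \cite{Katok}. The phase direction is neutral here, so we need one return from each side.

\begin{proof}[Proof of Eq.~\eqref{eq:gapgeneral}]
\emph{Step 1: contracting states.} Fix $\eps,\lambda>0$ with $\int\ln a\,d\nu<-\lambda$. Take $\rho$ from Eq.~\eqref{eq:a} and put $\eta_0=\rho/6$. Let
\[
\mathcal P=\Bigl\{z:\ \prod_{j=0}^{n-1}a(z_j)\le e^{-\lambda n}\text{ for all }n\ge0\Bigr\}.
\]
Almost surely the sums $\sum_{j<n}(\ln a(z_j)+\lambda)$ tend to $-\infty$. They attain a maximum at some $n$, and then $z_n\in\mathcal P$. Hence $\nu(\mathcal P)>0$. Choose $\mathcal A\subset\mathcal P$ of measure $\beta>0$ whose fiber coordinates lie in an interval of length $\eta_0$. Set $J=\lceil16/\beta\rceil$.

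Almost every $z$ visits $\mathcal A$ with frequency $\beta$, and every tail of its orbit is dense in $K$. Fix such a $z$ and a large $k$, and put
\[
N=JQ_k,\qquad \delta=J/Q_k\le\rho,\qquad \mathcal G=\{0\le n<N:z_n\in\mathcal A\}.
\]
Then $\#\mathcal G\ge\beta N/2$. It suffices to prove $R_N(z,\delta)>\eta_0$. Suppose instead that
\begin{equation}
|x_n(s)-x_n|\le\eta_0\qquad\text{for all }|s|\le\delta,\ n\le N.
\label{eq:shadow}
\end{equation}

\emph{Step 2: returns from both sides.} Let $Q\in\{Q_{k-1},Q_k\}$. Call $m\in\mathcal G$ isolated for $Q$ if none of $m-Q,\dots,m-JQ$ lies in $\mathcal G$. In each residue class modulo $Q$, isolated times are more than $JQ$ apart. Their total number is therefore at most $N/J+Q\le2N/J$.

The two values of $Q$ thus exclude at most $4N/J\le\beta N/4$ times. Some $m\in\mathcal G$ is isolated for neither, so $\mathcal G$ contains times
\[
n_1=m-j_1Q_{k-1},\qquad n_2=m-j_2Q_k,\qquad 1\le j_1,j_2\le J.
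\]
The phases $\phi_{n_1}$ and $\phi_{n_2}$ lie within $\delta$ of $\phi_m$, on opposite sides. Writing $I_n=[\phi_n-\delta,\phi_n+\delta]$, we obtain
\begin{equation}
I_m\subset I_{n_1}\cup I_{n_2}.
\label{eq:cover}
\end{equation}

\emph{Step 3: a trapping region.} Define
\[
U_n=\{y\in Y:|y-x_n|\le4\eta_0\}\times I_n,\qquad U=U_{n_1}\cup U_{n_2}.
\]
Let $n\in\{n_1,n_2\}$ and follow a point $(y_n,\phi_n+s)\in U_n$. We claim that
\begin{equation}
|y_j-x_j(s)|\le5\eta_0\prod_{i=n}^{j-1}a(z_i)\le5\eta_0e^{-\lambda(j-n)}\qquad(n\le j\le m).
\label{eq:trap}
\end{equation}
The second inequality holds because $z_n\in\mathcal P$. The first holds at $j=n$ by Eq.~\eqref{eq:shadow}. If it holds at $j$, then both $y_j$ and $x_j(s)$ are within $6\eta_0=\rho$ of $x_j$. Equation~\eqref{eq:a} then gives it at $j+1$. For the same reason, the fiber derivative along $y_n,\dots,y_m$ has modulus at most $e^{-\lambda(m-n)}$.

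Since $m-n\ge Q_{k-1}$ is large, Eqs.~\eqref{eq:shadow} and \eqref{eq:trap} give $|y_m-x_m|\le3\eta_0$. Both $x_{n_1}$ and $x_{n_2}$ are within $\eta_0$ of $x_m$, by the choice of $\mathcal A$. With Eq.~\eqref{eq:cover}, this shows that $(y_m,\phi_m+s)\in U$.

Thus every point of $U$ returns to $U$ after some time $1\le t\le N$, with fiber derivative at most $e^{-\lambda t}$ in modulus. The compact set $W=\bigcup_{j=0}^NF^j(U)$ is therefore forward invariant, and $\sup_W|D_n|$ decays exponentially as $n\to\infty$. It contains the forward orbit of $z_{n_1}$, so it contains $K$. By Lemma~\ref{lem:torus}, $\nu$ is a torus. This is a contradiction.
\end{proof}

The proof uses only that, for each $|s|\le\delta$, \emph{some} orbit over the phase $\phi_0+s$ stays close to the nominal one. On an SNA there is thus a phase error of size at most $J/Q_k$ that no choice of $x_0$ can compensate for $JQ_k$ steps.

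\subsection{Upper bounds}

Let $d_n$ be the fiber displacement caused by a full-state perturbation of size at most $\delta$. For a circle fiber we work in a lift. While $|d_n|\le\rho$, we have $|d_{n+1}|\le a(z_n)|d_n|+C_f\delta$. By the ergodic theorem,
\[
\max_{0\le k\le n\le N}\ \sum_{j=k}^{n-1}\ln a(z_j)=N\max\Bigl\{0,\int\ln a\,d\nu\Bigr\}+o(N).
\]
So $\max_{n\le N}|d_n|$ is at most $(1+C_fN)\delta$ times the exponential of this quantity, provided that this bound is below $\rho$. Letting $\eps\to0$ gives, for every $\eta>0$,
\begin{equation}
\widehat B_N(z,\eta)\le\frac{\max\{0,\Lambda\}}{\ln2}\,N+o(N).
\label{eq:upper}
\end{equation}

Now suppose that $\int H^p\,d\nu<\infty$. By Borel--Cantelli, $\max_{n\le N}H(z_n)\le N^{1/p}$ for large $N$. Taylor's formula gives $|d_{n+1}-f_x(z_n)d_n|\le C_f(\delta+d_n^2)$. With $\Theta=2C_fN^{1+1/p}$ it follows that
\[
|d_n|\le\Theta\Bigl(\delta+\max_{k<n}d_k^2\Bigr)\qquad(1\le n\le N).
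\]
For $\delta=1/(4\Theta^2)$, induction gives $|d_n|\le1/(2\Theta)$, which is below $\eta$ for large $N$. This completes the proof of (b).

\subsection{The chaotic lower bound}

Let $\Lambda>0$. Then $\ln|f_x|$ is integrable and $|D_n|=e^{\Lambda n+o(n)}$, so the series for $S$ converges almost surely. The identity $f_x(z)S(z)=f_\phi(z)+S(Fz)$ shows that $S(z)$ and $S(Fz)$ cannot both vanish where $f_\phi(z)\ne0$. This proves the measure estimate in (c).

Assume $S=S(z)\ne0$, and put $d_k=x_k(s)-x_k$. Taylor's formula gives
\begin{equation}
\frac{d_k}{D_k}=\frac{q_k}{D_k}\,s+\sum_{j<k}\frac{e_j}{D_{j+1}},\qquad |e_j|\le C_f(d_j^2+s^2).
\label{eq:taylor}
\end{equation}
Choose $k_0$ with $|q_k/D_k-S|\le|S|/4$ for $k\ge k_0$. For large $n$ set
\[
\Sigma_n=\sum_{j<n}\frac{D_j^2}{|D_{j+1}|}=e^{\Lambda n+o(n)},\qquad s=\frac1{32C_f|S|\Sigma_n}.
\]
We claim that $|d_k/D_k-Ss|\le|S|s/2$ for $k_0\le k\le n$. If this holds at the earlier indices, then $|d_j|\le2|SD_j|s$ for $k_0\le j<k$. Equation~\eqref{eq:taylor} gives
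\[
|d_k/D_k-Ss|\le\tfrac14|S|s+C_zs^2+4C_fS^2s^2\Sigma_n=\tfrac38|S|s+C_zs^2.
\]
Here $C_z$ accounts for the indices $j<k_0$ and for $\sum_j|D_{j+1}|^{-1}$, and does not depend on $n$. Since $s\to0$, the claim follows by induction for large $n$. In particular,
\[
|d_n|\ge\frac{|D_n|}{64C_f\Sigma_n}.
\]

On the natural extension of $(F,\nu)$ define
\[
w=\sum_{j\ge1}\frac1{|f_x(z_{-j})|\,|f_x(z_{-j})\cdots f_x(z_{-1})|}.
\]
This is finite almost surely, and $\Sigma_n/|D_n|$ is at most the value of $w$ at time $n$. Fix $w_0$ such that $\{w\le w_0\}$ has positive measure. By the ergodic theorem, this set is visited at some time $n\le N$ with $n=N-o(N)$. For $\eta<1/(64C_fw_0)$ we obtain
\[
B_N(z,\eta)\ge\log_2(1/s)=\Lambda N/\ln2-o(N).
\]

For the full-state sensor, perturb $x_0$ and keep the phase fixed. The same argument applies with $q_k$ replaced by $\pm D_k$ and $S=\pm1$, where the sign is chosen to stay in $Y$. Together with Eq.~\eqref{eq:upper}, this completes the proof of Theorem~\ref{thm:main}. \qed

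\section{Sharp laws for Harper-type maps}
\label{sec:harper}

The coefficient $1$ also occurs when every fiber map is a diffeomorphism. Let $V$ be a nonconstant real trigonometric polynomial, let $E\in\R$, and put
\[
A(\phi)=\begin{pmatrix}E-V(\phi)&-1\\1&0\end{pmatrix},\qquad A_n(\phi)=A(\phi+(n-1)\omega)\cdots A(\phi).
\]
Let $F$ be the induced map on directions $x\in Y=\R/\pi\Z$. If $v$ is a unit vector in direction $x_0$, then $D_n=|A_nv|^{-2}$. We assume that
\[
L=\lim_{n\to\infty}\frac1n\int\ln\|A_n\|\,d\phi>0,
\]
and that the cocycle is not uniformly hyperbolic, meaning that $\inf_\phi\|A_n(\phi)\|$ does not grow exponentially. The Harper map has $V=2\lambda\cos2\pi\phi$. It satisfies these assumptions when $\lambda>1$ and $E$ lies in the spectrum of the associated Schr\"odinger operator \cite{Herman,Johnson}.

By Oseledets' theorem, $F$ has exactly two ergodic measures. They are the attractor $\nu$, with exponent $-2L$, and the repeller $\nu'$, with exponent $2L$. Let $K$ be the support of $\nu$.

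\begin{theorem}
\label{thm:harper}
Let $\omega$ have bounded type. For all small $\eta$ and $\nu$-almost every $z$,
\[
\log_2N-O(1)\le B_N(z,\eta)\le\log_2N+3\log_2\ln N+O(1),
\qquad B_N^K(\eta)=\frac{2L}{\ln2}N+o(N).
\]
\end{theorem}

We use two published results. First, $\sup_\phi\|A_n(\phi)\|=e^{Ln+o(n)}$ \cite{Furman}. Second, for analytic $V$, bounded type and $L>0$, Goldstein and Schlag \cite{GS} proved that for each $\eps>0$ there is $c>0$ with
\begin{equation}
\operatorname{Leb}\{\phi:|n^{-1}\ln\|A_n(\phi)\|-L|>\eps\}\le e^{-cn}\qquad\text{for large }n.
\label{eq:LDT}
\end{equation}
Step 2 below is a form of their avalanche principle.

\begin{proof}
\emph{Step 1: the lower bound and the worst case.} Suppose that $\nu$ were the only invariant measure on $K$. By Lemma~\ref{lem:torus}, $|A_nv|$ would grow exponentially, uniformly on $K$. Since $K$ meets every fiber, the cocycle would be uniformly hyperbolic. Hence $\nu'(K)=1$, the measure $\nu$ is an SNA, and Eq.~\eqref{eq:gap} applies.

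For $v=(v_1,v_2)$ we have $|f_\phi|=|V'(\phi)|v_1^2/|Av|^2$. The direction $v_1=0$ is mapped to the direction $v_2=0$, so $\nu'\{f_\phi\ne0\}>0$. Theorem~\ref{thm:main}(c), applied to $\nu'$, gives $B_N^K\ge2LN/\ln2-o(N)$. Conversely, $|q_n|\le C\sum_{k<n}\sup_\phi\|A_k\|^2=e^{2Ln+o(n)}$ on all of $X$. This gives the matching upper bound.

\emph{Step 2: loss of memory.} Let $N$ be a large power of $2$, and set
\[
\ell=\lceil C_2\ln N\rceil,\qquad \Xi=e^{L\ell},\qquad \delta=\frac1{N\ln^3N}.
\]
Let $\mathcal B$ be the set of phases where the Hilbert--Schmidt norm of $A_{2\ell}$ is at most $2\Xi^{1.8}$. The square of this norm is a trigonometric polynomial of degree $O(\ell)$, so $\mathcal B$ consists of $O(\ell)$ arcs. By Eq.~\eqref{eq:LDT}, its measure is at most $N^{-2}$ if $C_2$ is large.

Take $\phi\notin\mathcal B$, and write $M=A_\ell(\phi)$ and $M'=A_\ell(\phi+\ell\omega)$. Then $\|M\|,\|M'\|\le\Xi^{1.1}$ and $\|M'M\|\ge\Xi^{1.8}$, so $\|M\|\ge\Xi^{0.7}$. Let $u(\phi)$ be the direction of the long axis of the image of the unit circle under $M$. We use the same letter for a unit vector in that direction. From $\|M'M\|\le\|M\||M'u|+\|M'\|/\|M\|$ we get $|M'u|\ge\frac12\Xi^{0.7}$.

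For a unit vector $v$, the component of $Mv$ orthogonal to $u$ is at most $1/\|M\|$. With $v'=Mv/|Mv|$, it follows that
\begin{equation}
|Mv|\ge\Xi^{0.6}\quad\Longrightarrow\quad \angle(v',u)\le C\Xi^{-1.3}\ \text{ and }\ |M'v'|\ge\tfrac12\Xi^{0.7}-C\Xi^{-0.2}\ge\Xi^{0.6}.
\label{eq:AP}
\end{equation}

\emph{Step 3: the long axis turns rarely.} Let $m_{ij}$ be the entries of $MM^{\mathsf T}$. Then
\[
\zeta=m_{11}-m_{22}+2im_{12}=(\|M\|^2-\|M\|^{-2})e^{2iu}
\]
is a nonzero trigonometric polynomial of degree $O(\ell)$. Choose $O(1/\eta)$ directions $t$, with gaps at most $\eta/2$, such that $\operatorname{Im}(e^{-2it}\zeta)\not\equiv0$. The last condition excludes at most two directions. The zeros of these polynomials form a set $\mathcal Z$ of $O(\ell/\eta)$ phases. On an arc that avoids $\mathcal B\cup\mathcal Z$, the direction $u$ is continuous and misses every $t$. It therefore varies by at most $\eta/2$.

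Consider the arcs $[\phi_n-\delta,\phi_n+\delta]$ for $n\le N$. The probability that one of them meets $\mathcal B\cup\mathcal Z$ is $O(N^{-1}+N\ell\delta)=O(\ln^{-2}N)$. This is summable over powers of $2$. So almost surely, for large $N$, all these arcs avoid $\mathcal B\cup\mathcal Z$.

\emph{Step 4: conclusion.} Fix a small $\eta'\le\eta$. By Eq.~\eqref{eq:upper}, $B_{2\ell}(z,\eta')=o(\ln N)$, so $R_{2\ell}(z,\delta)\le\eta'$ for large $N$. Let $v_n(s)$ be a unit vector in direction $x_n(s)$. The function $\ln|A(\phi)v|$ is Lipschitz on $X$, and its Birkhoff sums along $z$ are $Ln+o(n)$. If $\eta'$ is small enough, it follows that
\[
|A_\ell(\phi_n+s)v_n(s)|\ge\Xi^{0.6}\qquad(0\le n<\ell,\ |s|\le\delta).
\]
Equation~\eqref{eq:AP} extends this, in steps of $\ell$, to all $n\le N$. It also places $x_{n+\ell}(s)$ within $C\Xi^{-1.3}$ of $u(\phi_n+s)$. By Step 3, $R_N(z,\delta)\le\eta$. Monotonicity in $N$ extends the resulting bound on $B_N$ to all horizons.
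\end{proof}

\section{What a sampled worst case measures}

Theorems~\ref{thm:pinched} and \ref{thm:harper} rule out a logarithmic worst-case cost in both classical families. A simulation will nevertheless see a logarithm.

\begin{corollary}
\label{cor:grid}
In Theorem~\ref{thm:pinched}, take $M$ random initial states $z^{(i)}$, each with a uniformly distributed phase. They need not be independent, so a randomly shifted grid is allowed. For every $t>0$,
\[
\Pr\Bigl\{\max_{i\le M}B_N(z^{(i)},\eta)>\log_2\frac{NM}\eta+t\Bigr\}\le C\,2^{-t}.
\]
\end{corollary}

\begin{proof}
We have $\operatorname{Leb}\{\Delta_N<d\}\le2Nd$. Apply the upper bound in Eq.~\eqref{eq:pointwise} and sum over the $M$ states.
\end{proof}

Doubling the grid raises this bound by one bit. Reaching the true linear cost requires a number of samples exponential in $N$. A logarithmic law seen on grids of a few thousand phases, as used in \cite{Kim}, therefore does not determine the growth of the supremum.

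The set over which the supremum is taken also matters. Consider the line $\epsilon_{\rm d}=4/\alpha-1$ studied in \cite{Kim}, with $2.5\le\alpha<4$ and $\eta=0.1$. The forcing factor $\alpha+(4-\alpha)\cos2\pi\phi$ is positive and has geometric mean
\[
\tfrac12\bigl(\alpha+\sqrt{8\alpha-16}\bigr)\ge2.25.
\]
The orbit of $(\frac12,0)$ has $x_1=1$ and $x_n=0$ for $n\ge2$. A small phase shift gives $x_2(s)\ge cs^2$. If $x_n(s)\le0.1$ for $2\le n\le N$, then unique ergodicity of the rotation gives
\[
0.1\ge x_N(s)\ge s^2(0.9\cdot2.25)^Ne^{-o(N)}.
\]
Hence $B_N^X(0.1)\ge N/2$ for large $N$. Over the whole state space, all three representative parameters of \cite{Kim} have linear cost, including the torus.

\section{Discussion}

For frequencies of bounded type and typical states of an ergodic measure with negative exponent, no growth law lies strictly between bounded and logarithmic. Neither $\log\log N$ nor $\mu\log_2N$ with $0<\mu<1$ can occur. In terms of the horizon, a large budget of $B_0$ phase bits predicts a typical SNA orbit for at most $O(2^{B_0})$ steps. Pinched and Harper-type attractors reach this limit up to powers of $B_0$.

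The typical and worst-case resources reflect different invariant objects. In the solved families the typical cost is set by how closely the rotation approaches a small set of sensitive phases. The worst-case cost is set by a repeller in the closure of the attractor. More generally, Theorem~\ref{thm:main}(c) makes $B_N^K$ grow linearly whenever $K$ carries a chaotic measure for which $f_\phi$ is not almost surely zero.

Several questions remain open. We do not prove that the numerical example $\alpha=2.70$ of \cite{Kim} is an SNA. If it is, Eq.~\eqref{eq:gap} applies, but our logarithmic upper bound there requires the moment condition in Theorem~\ref{thm:main}(b). We also do not decide whether the exponent $2.17$ fitted there persists asymptotically. In the chaotic case the phase-only law is proved where $S\ne0$. For Eq.~\eqref{eq:logistic} with $\epsilon_{\rm d}\ne0$, this set has measure at least $\frac12$ for every chaotic measure not carried by $x=0$. The case $\Lambda=0$ is not classified.

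\section{Conclusion}

The three precision classes observed in \cite{Kim} reflect a general asymptotic hierarchy. For bounded-type forcing, every SNA requires at least $\log_2N-O(1)$ bits of initial phase at almost every state, and only sublinearly many. Pinched and Harper-type attractors attain the lower bound to leading order, while their worst-case cost is linear. A precision law for an SNA must therefore specify whether it refers to typical or to worst-case initial states.

\appendix

\section{Cotangent sums and sine products}
\label{app:arith}

We prove Lemma~\ref{lem:arith}. Write $n$ greedily as a sum of denominators $Q_k$. Each is used at most $1/\kappa$ times. Split $[0,n)$ into consecutive blocks of these lengths, in nondecreasing order, and let $n_i$ be the right end of block $i$. Since $Q_{k+2}\ge2Q_k$, there are $O(\ln2n)$ blocks and $\sum_in_i\le Cn$. Within a block of length $Q$, the phases are at least $\kappa/Q$ apart.

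\emph{Part (i).} On a block of length $Q$, replace $v$ by $0$ where $\|\theta\|<\kappa/(2Q)$. This changes at most one term. The new function has mean zero and variation $O(Q)$. The Denjoy--Koksma inequality bounds a sum of length $Q$ of a mean-zero function by its variation. So the sum over block $i$ has modulus at most $CQ+b_i$, where $b_i$ is the largest value of $|v(\theta_j)|$ in that block.

At most one of the first $n_i$ phases lies within $\kappa/(2n_i)$ of $0$. Hence $\min\{b_i,\max_{j<i}b_j\}\le2n_i/\kappa$, and
\[
\sum_ib_i=\max_ib_i+\sum_{i\ge2}\min\Bigl\{b_i,\max_{j<i}b_j\Bigr\}\le\max_ib_i+Cn.
\]
This proves (i).

\emph{Part (ii).} Fix a denominator $Q$, let $\tau=e^{-1/Q}$, and put
\[
\psi(\theta)=\ln|1-\tau e^{2\pi i\theta}|=\tfrac12\ln\bigl[(1-\tau)^2+4\tau\sin^2\pi\theta\bigr],\qquad
\Psi_m(\theta)=\sum_{j=0}^{m-1}\psi(\theta+j\omega).
\]
The function $\psi$ is even and has mean zero. It satisfies $|\psi'|\le C\min\{Q,\|\theta\|^{-1}\}$ and $|\psi''|\le C\|\theta\|^{-2}$. Part (i), applied to a multiple of $\psi'$, shows that $\Psi_m$ is $CQ$-Lipschitz for $m\le Q$. Therefore
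\[
|\Psi_Q(\theta+m\omega)-\Psi_Q(\theta)|=|\Psi_m(\theta+Q\omega)-\Psi_m(\theta)|\le CQ\|Q\omega\|\le C.
\]
The points $m\omega$ with $0\le m<Q$ are $2/Q$-dense, so $\Psi_Q$ has bounded oscillation. Its mean is zero, so $|\Psi_Q|\le C$. Next,
\[
\psi(\theta)-\tfrac12\ln\Bigl(1+\frac1{Q^2\|\theta\|^2}\Bigr)\le\ln|2\sin\pi\theta|\le\psi(\theta)+\frac1{2Q}.
\]
The right inequality gives $P_Q\le C$. For $i\ge2$, the $i$th closest phase to $0$ is at distance at least $(i-1)\kappa/(2Q)$. The correction terms on the left therefore have a bounded sum over all phases except the closest. This gives $P_Q\ge c\Delta_Q$.

Finally, multiply these bounds over the $O(\ln2n)$ blocks. In all blocks but at most one, the closest approach is at least $\kappa/(2n)$. This proves (ii). \qed

\section{Smooth attractors with nearly linear typical cost}
\label{app:flex}

\begin{proposition}
Let $\omega$ have bounded type, and let $0\le t_N=o(N)$. There is a $C^\infty$ forced interval map with an SNA $\nu$ such that, for small $\eta$ and $\nu$-almost every $z$, $B_N(z,\eta)\ge t_N$ for infinitely many $N$.
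\end{proposition}

\begin{proof}
Choose $C_0\ge1$ so that, for any initial phase, every arc of length $C_0/N$ contains some $\phi_n$ with $n<N/2$. For a sequence of horizons $N_k$ put $\ell_k=C_0/N_k$ and $m_k=N_k\lceil2^{t_{N_k}}\rceil$. Since $\ln m_k=o(N_k)$, we can make the sequence so sparse that
\[
\ell_1<\tfrac14,\qquad \ell_{k+1}<\ell_k/4,\qquad \sum_kk\,\ell_k\ln m_k<\infty.
\]
Let $0\le\chi\le1$ be smooth, supported in $[1,4]$ and equal to $1$ on $[\frac32,\frac72]$. For $0<\phi<1$ define
\[
w_k(\phi)=1-\chi(\phi/\ell_k)\bigl[1-m_k^{-k}\sin^2(\pi m_k\phi)\bigr],\qquad
g(\phi)=g_0\,e^{-|\sin\pi\phi|^{-1/2}}\prod_kw_k(\phi),
\]
and set $g(0)=0$. The factors $w_k$ differ from $1$ only on the disjoint intervals $[\ell_k,4\ell_k]$. For $j\le k$, the $j$th derivative of $w_k$ is $O_j(\ell_k^{-j})$. The exponential factor therefore makes $g$ smooth and flat at $0$.

Since $m_k^{-k}\sin^2(\pi m_k\phi)\le w_k\le1$ and $m_k\ell_k\ge1$, we have $\int|\ln w_k|\le Ck\ell_k\ln m_k$. So $\ln g$ is integrable, and we choose $g_0$ with $\int\ln g>0$. Keller's theorem, applied to $f=g(\phi)\tanh x$, gives an ergodic measure $\nu$ on a positive graph with $\Lambda<0$.

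Take $\eta$ with $\nu\{x>\eta\}>0$. Some $\phi_n$ with $n<N_k/2$ lies in $[2\ell_k,3\ell_k]$, and hence within $1/m_k$ of a zero of $g$. A phase shift of at most that size sends the orbit to $0$ from time $n+1$ on. By the ergodic theorem, for almost every $z$ and large $k$, the nominal orbit exceeds $\eta$ at some time in $[N_k/2+1,N_k]$. Thus $B_{N_k}(z,\eta)\ge\log_2m_k\ge t_{N_k}$. Since $m_k\to\infty$, Lemma~\ref{lem:torus} shows that $\nu$ is an SNA.
\end{proof}

\end{document}
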